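# A short proof of well-posedness for infinite dimensional equations of Ornstein–Uhlenbeck type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let
$$\mathcal Lf(x)=\tfrac12\sum_{i,j=1}^\infty a_{ij}(x)D_{ij}f(x)-\sum_{i=1}^\infty\lambda_ix_ib_i(x)D_if(x).$$
Athreya, Bass, Gordina and Perkins showed that the martingale problem for $\mathcal L$ is well posed when the coefficients are nondegenerate and satisfy certain Hölder and summability conditions. We give a short proof, based on one dimension-free estimate for smooth diffusions in $\mathbb R^n$. The proof removes three of their five hypotheses, weakens a fourth, and allows an arbitrary starting point.

*Keywords:* martingale problem, Ornstein–Uhlenbeck process, Hölder coefficients, Gaussian Poincaré inequality.

*Classification:* Primary 60H10. Secondary 35R15.

## 1. Introduction

This paper concerns weak existence and uniqueness for the Hilbert space valued system
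$$dX^i_t=\sum_{j=1}^\infty\sigma_{ij}(X_t)\,dW^j_t-\lambda_ib_i(X_t)X^i_t\,dt,\qquad i\ge1.\tag{1.1}$$
Here the $W^j$ are independent Brownian motions and $0<\lambda_i\uparrow\infty$. With $a=\sigma\sigma^*$, the question is whether the martingale problem for
$$\mathcal Lf(x)=\tfrac12\sum_{i,j=1}^\infty a_{ij}(x)D_{ij}f(x)-\sum_{i=1}^\infty\lambda_ix_ib_i(x)D_if(x)\tag{1.2}$$
is well posed. Athreya, Bass, Gordina and Perkins proved that it is for a class of nondegenerate Hölder continuous coefficients ([ABGP], Theorem 5.7). Our purpose is to prove their theorem more simply. The result we obtain, Theorem 5.2, contains theirs.

The argument in [ABGP], like the earlier work of Cannarsa and Da Prato [CD] and Zambotti [Z], rests on Schauder estimates. These bound the Hölder norms of the second derivatives of a constant coefficient resolvent, and in [ABGP] they are derived through a semigroup norm studied in [ABP]. A resolvent identity is then extended to all Hölder functions, and a Neumann series gives uniqueness when $a$ is nearly constant. Finally, solutions are shown to stay in certain compact sets, the coefficients are modified near each point of those sets, and the local results are patched together.

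We know of no other proof of the theorem. Bass and Perkins [BP1] found a short uniqueness proof in finite dimensions. Its infinite dimensional version [BP2] is long, and requires a nearly Toeplitz matrix $a$ and a Hölder exponent above $1/2$. Lu, Yang and Li [LYL] treat singular drifts with additive noise. Han [H] proves weak uniqueness for the stochastic heat equation with a nondegenerate pointwise coefficient of any Hölder order. These results do not cover (1.2).

In method, the closest work is [H]. Han uses a Gaussian reference field whose variance profile is the mean of the coefficient evaluated on that same field, as one ingredient of a coupling argument with a high order expansion. Our Lemma 3.2 is a finite dimensional construction of this kind. Its equations are also known as a Gaussian moment approximation in statistics; see [STV]. We use it in a one-step Duhamel expansion about a Gaussian process started at the point where derivatives are to be estimated. That is the forward parametrix method; see [CHM] and [CMP], where the drift is frozen along a deterministic flow. The general plan of working in $\mathbb R^n$ with constants independent of $n$ is also followed in [BP2].

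The simplification comes from three sources.

1. *Freezing at the mean.* Let $Z$ be a Gaussian diffusion in $\mathbb R^n$ started at $x$. Hölder continuity bounds $a_{ij}(Z_t)-a_{ij}(x)$ only by a quantity of order $(nt)^{\alpha/2}$. By the Poincaré inequality, however, $a_{ij}(Z_t)-\mathbb E\,a_{ij}(Z_t)$ is of order $t^{\alpha/2}$ in every dimension. We therefore choose $Z$ so that its diffusion matrix at time $t$ is $\mathbb E\,a(Z_t)$.

2. *Supremum norms suffice.* With this choice, a weighted sum of the supremum norms of the first and second derivatives of the solution of the backward equation satisfies a scalar convolution inequality. No Hölder norm of a derivative is estimated.

3. *No smallness condition.* The estimate does not require $a$ to be nearly constant, so there are no local problems to patch together. Uniqueness follows from Itô's formula, stopped on leaving a large ball.

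Section 2 fixes notation and lists the three textbook results we quote. The main estimate is in Section 3. Existence is proved in Section 4, and uniqueness in Section 5, which ends with an example. No result of [ABGP] or [ABP] is used. Throughout, $\alpha\in(0,1)$ is fixed, and $c,c_1,c_2,\dots$ are positive finite constants that never depend on the dimension.

## 2. Preliminaries

Let $H$ be a real Hilbert space with norm $|\cdot|$ and orthonormal basis $\{e_i\}_{i\ge1}$, and write $x_i=\langle x,e_i\rangle$. We identify $\mathbb R^n$ with the span of $e_1,\dots,e_n$ and let $\pi_n$ be the orthogonal projection onto it. A function $f$ on $\mathbb R^n$ is also regarded as the function $f\circ\pi_n$ on $H$.

The derivative in direction $v$ is $D_v$, and $D_i=D_{e_i}$, $D_{ij}=D_iD_j$. We write $\|f\|$ for the supremum norm and
$$|f|_{C^\alpha}=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\alpha}.$$
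The class $C_b^k(\mathbb R^n)$ consists of the functions whose derivatives of order at most $k$, including order zero, are bounded and continuous. The standard deviation of a random variable $Y$ is $\operatorname{sd}Y$.

The standing assumptions are those of [ABGP]. First,
$$0<\lambda_1\le\lambda_2\le\cdots,\qquad\sum_i\lambda_i^{-1}<\infty.\tag{2.1}$$
Second, $a_{ij}(x)=\langle e_i,a(x)e_j\rangle$ for self-adjoint operators $a(x)$, and for some $\gamma\in(0,1]$,
$$\gamma I\le a(x)\le\gamma^{-1}I,\qquad\gamma\le b_i(x)\le\gamma^{-1},\qquad x\in H,\ i\ge1.\tag{2.2}$$

Put $\mathcal T=\bigcup_nC_b^2(\mathbb R^n)$. Let $X$ be the coordinate process on $C([0,\infty),H)$ and $(\mathcal F_t)$ its filtration. A law $\mathbb P$ on this space *solves the martingale problem for $\mathcal L$ started at $y$* if $X_0=y$ a.s. and
$$M^f_t=f(X_t)-f(X_0)-\int_0^t\mathcal Lf(X_s)\,ds$$
is a martingale for every $f\in\mathcal T$. Taking $f$ equal to $x_i$ and to $x_ix_j$ on large balls, we see that under any solution
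$$dX^i_t=-\lambda_ib_i(X_t)X^i_t\,dt+dM^i_t,\qquad d\langle M^i,M^j\rangle_t=a_{ij}(X_t)\,dt,\tag{2.3}$$
where the $M^i$ are continuous local martingales. Thus Itô's formula applies to functions of finitely many coordinates.

Besides basic stochastic calculus and weak convergence, we use the following finite dimensional facts.

**(P1)** *Gaussian Poincaré inequality* ([BGL], Section 4.1). If $Z$ is a Gaussian vector in $\mathbb R^n$ with covariance at most $\delta^2I$, and $g$ is Lipschitz with constant $\ell$, then $\operatorname{sd}g(Z)\le\delta\ell$.

**(P2)** *Backward equation with smooth coefficients* ([K], Chapter 2). Consider a stochastic differential equation in $\mathbb R^n$ whose coefficients are smooth, with bounded derivatives of each order $\ge1$. Let $\mathcal M$ be its generator and $Y^x$ its solution from $x$. If $f\in C_b^\infty(\mathbb R^n)$, then $u_t(x)=\mathbb Ef(Y^x_t)$ is a classical solution of $\partial_tu_t=\mathcal Mu_t$, $u_0=f$. Each derivative of $u$ in $x$ is jointly continuous, and is bounded on $[0,T]\times\mathbb R^n$ for every $T$.

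**(P3)** *Skorokhod's existence theorem* ([IW], Section IV.2). A stochastic differential equation in $\mathbb R^n$ with continuous coefficients of at most linear growth has a weak solution on $[0,\infty)$ from every point.

The bounds in (P2) come from differentiating $Y^x$ in $x$. They depend on $n$ and on the derivatives of the coefficients, and we use only that they are finite.

## 3. Estimates

This section takes place in $\mathbb R^n$. The first lemma records two standard Gaussian bounds.

**Lemma 3.1.** *Let $Z$ be a Gaussian vector with invertible covariance $C\le\delta^2I$, and let $g\in C_b^2(\mathbb R^n)$.*

*(a) We have $\operatorname{sd}g(Z)\le2\delta^\alpha|g|_{C^\alpha}$.*

*(b) For $v,w\in\mathbb R^n$,*
$$|\mathbb ED_vg(Z)|\le|C^{-1/2}v|\operatorname{sd}g(Z),\qquad|\mathbb ED_vD_wg(Z)|\le2|C^{-1/2}v|\,|C^{-1/2}w|\operatorname{sd}g(Z).$$

**Proof.** (a) We may suppose $|g|_{C^\alpha}=1$. The function
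$$\tilde g(x)=\inf_z\{g(z)+\delta^{\alpha-1}|x-z|\}$$
is Lipschitz with constant $\delta^{\alpha-1}$, so $\operatorname{sd}\tilde g(Z)\le\delta^\alpha$ by (P1). Since $r^\alpha\le\delta^\alpha+\delta^{\alpha-1}r$ for $r\ge0$, we have $g-\delta^\alpha\le\tilde g\le g$. This gives (a).

(b) The variable $\xi_v=\langle C^{-1}v,Z-\mathbb EZ\rangle$ is centered Gaussian with variance $|C^{-1/2}v|^2$. Integration by parts against the density of $Z$ gives
$$\mathbb ED_vg(Z)=\operatorname{Cov}(g(Z),\xi_v),\qquad\mathbb ED_vD_wg(Z)=\operatorname{Cov}(g(Z),\xi_v\xi_w).$$
Apply the Cauchy–Schwarz inequality and $\mathbb E[\xi_v^2\xi_w^2]\le3\,\mathbb E\xi_v^2\,\mathbb E\xi_w^2$. $\square$

For the rest of this section let
$$\mathcal M=\tfrac12\sum_{i,j=1}^na_{ij}(x)D_{ij}+\sum_{i=1}^n(F_i(x)-\mu_ix_i)D_i,\tag{3.1}$$
where $\mu_i>0$, the functions $a_{ij}$ and $F_i$ belong to $C_b^\infty(\mathbb R^n)$, and $a$ is symmetric with $\gamma I\le a\le\gamma^{-1}I$. The entries of $a^{1/2}$ are then also in $C_b^\infty$, so (P2) applies to $\mathcal M$. Put $V=\operatorname{diag}(\mu_1,\dots,\mu_n)$ and $Q_t=e^{-tV}$.

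**Lemma 3.2.** *For each $x\in\mathbb R^n$ there are continuous nonrandom functions $\bar F(t)$ and $\bar a(t)$ such that the Gaussian process*
$$dZ_t=(\bar F(t)-VZ_t)\,dt+\bar a(t)^{1/2}dW_t,\qquad Z_0=x,\tag{3.2}$$
*satisfies*
$$\bar F(t)=\mathbb EF(Z_t),\qquad\bar a(t)=\mathbb E\,a(Z_t).\tag{3.3}$$
*For $t>0$ the covariance $C_t$ of $Z_t$ is invertible, and*
$$C_t\le(t/\gamma)I,\qquad|C_t^{-1/2}Q_te_i|\le(\gamma t)^{-1/2}e^{-\mu_it/2}.\tag{3.4}$$

**Proof.** Let $\xi$ be a standard Gaussian vector, and write $|C|=(C^2)^{1/2}$ for a symmetric matrix $C$. Consider the ordinary differential equations
$$m'=-Vm+\mathbb EF(m+|C|^{1/2}\xi),\qquad C'=-VC-CV+\mathbb E\,a(m+|C|^{1/2}\xi)$$
for a vector $m$ and a symmetric matrix $C$, with $m_0=x$ and $C_0=0$. Each right side is a linear function plus a bounded continuous one, so Peano's theorem provides a solution on $[0,\infty)$.

Let $\bar F(t)$ and $\bar a(t)$ be the two expectations along this solution. Then $\gamma I\le\bar a(t)\le\gamma^{-1}I$. Define $Z$ by (3.2). Its mean and covariance solve the linear equations $m'=-Vm+\bar F$ and $C'=-VC-CV+\bar a$, and hence equal $m_t$ and $C_t$. In particular $|C_t|=C_t$, and (3.3) follows.

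Since $C_t=\int_0^tQ_{t-s}\bar a(s)Q_{t-s}\,ds$, we have $\gamma\int_0^tQ_{2s}\,ds\le C_t\le(t/\gamma)I$. Inversion reverses the order of positive definite matrices, so
$$|C_t^{-1/2}Q_te_i|^2\le\frac{2\mu_ie^{-2\mu_it}}{\gamma(1-e^{-2\mu_it})}=\frac{\mu_ie^{-\mu_it}}{\gamma\sinh(\mu_it)}\le\frac{e^{-\mu_it}}{\gamma t}.\qquad\square$$

We come to the main estimate. Let $f\in C_b^\infty(\mathbb R^n)$, and let $u$ be the solution of $\partial_tu_t=\mathcal Mu_t$, $u_0=f$, given by (P2). Take numbers $A_{ij}\ge|a_{ij}|_{C^\alpha}$ and $B_i\ge|F_i|_{C^\alpha}$, and set
$$K(t)=\tfrac12\sum_{i,j=1}^nA_{ij}\|D_{ij}u_t\|+\sum_{i=1}^nB_i\|D_iu_t\|.\tag{3.5}$$
By (P2), $K$ is lower semicontinuous and locally bounded.

**Proposition 3.3.** *There is $c_1=c_1(\alpha,\gamma)>0$ with the following property. If $\theta>0$ and*
$$\sum_{i,j}\frac{A_{ij}}{(\theta+\mu_i+\mu_j)^{\alpha/2}}+\sum_i\frac{B_i}{(\theta+\mu_i)^{(1+\alpha)/2}}\le c_1,\tag{3.6}$$
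*then for all $T>0$,*
$$\int_0^TK(t)\,dt\le e^{\theta T}|f|_{C^\alpha}.\tag{3.7}$$

**Proof.** Fix $x\in\mathbb R^n$ and $t>0$, and take $Z$, $\bar a$, $\bar F$ from Lemma 3.2. For $0\le s\le t$ define
$$g_s=\tfrac12\sum_{i,j}(a_{ij}-\bar a_{ij}(s))D_{ij}u_{t-s}+\sum_i(F_i-\bar F_i(s))D_iu_{t-s}.$$
By (3.3), the variables $a_{ij}(Z_s)-\bar a_{ij}(s)$ and $F_i(Z_s)-\bar F_i(s)$ are centered. Their $L^2$ norms are therefore standard deviations, which Lemma 3.1(a) controls with $\delta^2=s/\gamma$. Bounding the derivatives of $u_{t-s}$ by their supremum norms, we obtain
$$\operatorname{sd}g_s(Z_s)\le\big(\mathbb E[g_s(Z_s)^2]\big)^{1/2}\le2(s/\gamma)^{\alpha/2}K(t-s).\tag{3.8}$$
Lemma 3.1(a) also gives
$$\operatorname{sd}f(Z_t)\le2(t/\gamma)^{\alpha/2}|f|_{C^\alpha}.\tag{3.9}$$

For $h\in\mathbb R^n$, the process $Z_s+Q_sh$ starts at $x+h$ and solves the equation in (3.2) with the *same* $\bar a$ and $\bar F$. By Itô's formula, $u_{t-s}(Z_s+Q_sh)$ has drift $-g_s(Z_s+Q_sh)$, and its martingale part has bounded quadratic variation. Hence
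$$u_t(x+h)=\mathbb Ef(Z_t+Q_th)+\int_0^t\mathbb Eg_s(Z_s+Q_sh)\,ds.$$
By (P2), the derivatives of $g_s$ of each order are bounded uniformly in $s\le t$. We may thus differentiate in $h$ under the integrals. At $h=0$ this gives
$$D_{ij}u_t(x)=\mathbb ED_{Q_te_i}D_{Q_te_j}f(Z_t)+\int_0^t\mathbb ED_{Q_se_i}D_{Q_se_j}g_s(Z_s)\,ds,$$
and the same formula with one derivative for $D_iu_t(x)$.

Apply Lemma 3.1(b) to each expectation, and then use (3.4), (3.8) and (3.9). We get
$$\begin{aligned}|D_{ij}u_t(x)|&\le k_{ij}(t)|f|_{C^\alpha}+\int_0^tk_{ij}(s)K(t-s)\,ds,\\ |D_iu_t(x)|&\le k_i(t)|f|_{C^\alpha}+\int_0^tk_i(s)K(t-s)\,ds,\end{aligned}\tag{3.10}$$
where, with $c_2=4\gamma^{-1-\alpha/2}$,
$$k_{ij}(s)=c_2s^{\alpha/2-1}e^{-(\mu_i+\mu_j)s/2},\qquad k_i(s)=c_2s^{(\alpha-1)/2}e^{-\mu_is/2}.$$

The process $Z$ depended on $x$, but the right sides of (3.10) do not. Take suprema over $x$ and sum with the weights in (3.5). With $k=\frac12\sum_{i,j}A_{ij}k_{ij}+\sum_iB_ik_i$, the result is
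$$K(t)\le k(t)|f|_{C^\alpha}+\int_0^tk(s)K(t-s)\,ds.\tag{3.11}$$

Since $\int_0^\infty s^{p-1}e^{-zs}ds=\Gamma(p)z^{-p}$, the integral $\int_0^\infty e^{-\theta s}k(s)\,ds$ is at most $c_3(\alpha,\gamma)$ times the left side of (3.6). It is therefore at most $1/2$ if we take $c_1=1/(2c_3)$. Integrating (3.11) against $e^{-\theta t}$ yields
$$\int_0^Te^{-\theta t}K(t)\,dt\le\tfrac12|f|_{C^\alpha}+\tfrac12\int_0^Te^{-\theta t}K(t)\,dt.$$
The integral is finite, so it is at most $|f|_{C^\alpha}$. This proves (3.7). $\square$

## 4. Existence

A solution will be obtained, as usual, as a weak limit of finite dimensional diffusions. For tightness we group the coordinates into dyadic blocks, as is done for the Ornstein–Uhlenbeck process in [LYL], Lemma 2.1. The following lemma handles one block.

**Lemma 4.1.** *Assume (2.2). Let $J$ be a finite set of indices, with $\lambda_i\ge\lambda>0$ for $i\in J$. Suppose $X_0$ is nonrandom and $X$ satisfies (2.3) for $i,j\in J$. Put $S_t=\sum_{i\in J}(X^i_t)^2$. Then for every integer $q\ge2$,*
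$$\mathbb E\sup_{t\le T}S_t\le2S_0+2(2\gamma\lambda T)^{1/q}\kappa,\qquad\text{where }\kappa=\frac{|J|+2q}{2\gamma^2\lambda}.$$

**Proof.** The drift of $S$ is at most $|J|/\gamma-2\gamma\lambda S$, and $d\langle S\rangle_t\le4\gamma^{-1}S_t\,dt$. By Itô's formula the drift of $S^q$ is at most
$$2\gamma\lambda\,qS^{q-1}(\kappa-S)\le2\gamma\lambda\kappa^q,$$
where the inequality follows from the convexity of $z\mapsto z^q$ on $[0,\infty)$. Thus $U_t=S_t^q+2\gamma\lambda\kappa^q(T-t)$ is a nonnegative local supermartingale on $[0,T]$, and hence a supermartingale. The maximal inequality gives $\mathbb P(\sup_{t\le T}S_t\ge z)\le1\wedge(U_0z^{-q})$. Integrating over $z>0$,
$$\mathbb E\sup_{t\le T}S_t\le2U_0^{1/q}\le2S_0+2(2\gamma\lambda T)^{1/q}\kappa.\qquad\square$$

**Theorem 4.2.** *Assume (2.1) and (2.2), and let each $a_{ij}$ and $b_i$ be continuous. For every $y\in H$, the martingale problem for $\mathcal L$ started at $y$ has a solution.*

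**Proof.** By (P3) there is an $\mathbb R^n$-valued process $X^n$, started at $\pi_ny$, which satisfies (2.3) for $i,j\le n$. Fix $T$, and for $k\ge0$ let
$$J_k=\{i:2^k\lambda_1\le\lambda_i<2^{k+1}\lambda_1\}.$$
Apply Lemma 4.1 to $J_k\cap\{1,\dots,n\}$ with $\lambda=2^k\lambda_1$ and $q=k+2$. The factor $(2\gamma\lambda T)^{1/q}$ is bounded in $k$, so
$$\mathbb E\sup_{t\le T}\sum_{i\in J_k}(X^{n,i}_t)^2\le2\sum_{i\in J_k}y_i^2+c(\gamma,\lambda_1,T)\,2^{-k}(|J_k|+k+2).$$
The right side is summable in $k$, because $\sum_k2^{-k}|J_k|\le2\lambda_1\sum_i\lambda_i^{-1}$. Therefore
$$\sup_n\mathbb E\sup_{t\le T}|X^n_t|^2<\infty,\qquad\lim_{m\to\infty}\sup_n\mathbb E\sup_{t\le T}|X^n_t-\pi_mX^n_t|^2=0.\tag{4.1}$$

For fixed $i$, the martingale part $M$ of $X^{n,i}$ satisfies $\mathbb E|M_t-M_s|^4\le c|t-s|^2$. The drift part is Lipschitz on $[0,T]$ with constant $\gamma^{-1}\lambda_i\sup_{t\le T}|X^n_t|$. By Kolmogorov's criterion and the first half of (4.1), the sequence $(\pi_mX^n)_n$ is tight for each $m$. By the second half, the laws of the $X^n$ on $C([0,T],H)$ are then totally bounded in the Prohorov metric, and so relatively compact. As $T$ is arbitrary, a subsequence converges to a law $\mathbb P$ on $C([0,\infty),H)$, and $\mathbb P(X_0=y)=1$.

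Let $f\in\mathcal T$. For large $n$, $M^f$ is a martingale under the law of $X^n$. For $t\le T$, the variable $M^f_t$ is a continuous function of the path, bounded by $c(1+\sup_{s\le T}|X_s|)$. By (4.1) it is uniformly integrable under these laws. The martingale property therefore passes to $\mathbb P$. $\square$

## 5. Uniqueness

In addition to (2.1) and (2.2), we now assume
$$\sum_{i\le j}|a_{ij}|_{C^\alpha}\lambda_j^{-\alpha/2}<\infty,\tag{5.1}$$
$$\sum_i\lambda_i^{(1-\alpha)/2}|b_i|_{C^\alpha}<\infty.\tag{5.2}$$
We show that a single family of functions approximates the conditional expectations of every solution.

**Proposition 5.1.** *Let $f\in C_b^\infty(\mathbb R^m)$. There are bounded continuous functions $u^{R,n}_t$ on $H$, determined by $f$ and the coefficients of $\mathcal L$, such that for every solution of the martingale problem and all $0\le s<t$,*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb E\,\Big|\mathbb E[f(X_t)\mid\mathcal F_s]-u^{R,n}_{t-s}(X_s)\Big|=0.\tag{5.3}$$

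**Proof.** Put
$$\mu_i=\lambda_ib_i(0),\qquad F_i(x)=\lambda_ix_i(b_i(0)-b_i(x)),$$
so that the coefficient of $D_i$ in $\mathcal L$ is $F_i(x)-\mu_ix_i$. Fix $R>0$ and set
$$A_{ij}=|a_{ij}|_{C^\alpha},\qquad B_i=3R\lambda_i|b_i|_{C^\alpha}.$$
Since $\mu_i\ge\gamma\lambda_i$, conditions (5.1) and (5.2) show that the sums in (3.6), taken over *all* $i,j\ge1$, are finite at $\theta=0$. By dominated convergence we can choose $\theta=\theta(R)>0$ so that their total is at most $c_1$.

If $|x|,|x'|\le R$, then
$$|F_i(x)-F_i(x')|\le\lambda_i|b_i|_{C^\alpha}\big(R|x-x'|^\alpha+R^\alpha|x-x'|\big)\le B_i|x-x'|^\alpha.$$
Let $\rho$ be the nearest point projection of $H$ onto $\{|x|\le R\}$. It is $1$-Lipschitz, so $F_i\circ\rho$ is bounded and $|F_i\circ\rho|_{C^\alpha}\le B_i$.

For $n\ge m$ and $i,j\le n$, restrict $a_{ij}$ and $F_i\circ\rho$ to $\mathbb R^n$. Convolve them with a smooth probability density supported in the ball of radius $1/n$, and call the results $a^n_{ij}$ and $F^n_i$. Convolution preserves the ellipticity bounds and does not increase Hölder seminorms. These coefficients therefore define an operator $\mathcal M_n$ of the form (3.1), to which Proposition 3.3 applies with the above $A_{ij}$, $B_i$ and $\theta$.

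Let $u=u^{R,n}$ be the solution of $\partial_tu_t=\mathcal M_nu_t$, $u_0=f$, given by (P2), and define $K$ by (3.5). Note that $\|u_t\|\le\|f\|$. For $x\in H$ with $|x|\le R$, put $d=|x-\pi_nx|+1/n$. Then
$$|a_{ij}(x)-a^n_{ij}(\pi_nx)|\le A_{ij}d^\alpha,\qquad|F_i(x)-F^n_i(\pi_nx)|\le B_id^\alpha.$$
Since $u_r$ depends only on the first $n$ coordinates, it follows that
$$|(\mathcal L-\mathcal M_n)u_r(x)|\le(|x-\pi_nx|+1/n)^\alpha K(r),\qquad|x|\le R.\tag{5.4}$$

Now take any solution of the martingale problem, and let
$$\tau=t\wedge\inf\{r\ge s:|X_r|\ge R\},\qquad\Delta_n=R\wedge\sup_{r\le t}|X_r-\pi_nX_r|.$$
Apply Itô's formula to $u_{t-r}(X_r)$ on $[s,\tau]$. The martingale part has bounded quadratic variation, so
$$\mathbb E[u_{t-\tau}(X_\tau)\mid\mathcal F_s]-u_{t-s}(X_s)=\mathbb E\Big[\int_s^\tau(\mathcal L-\mathcal M_n)u_{t-r}(X_r)\,dr\,\Big|\,\mathcal F_s\Big].$$
On the event $\{\sup_{r\le t}|X_r|<R\}$ we have $u_{t-\tau}(X_\tau)=f(X_t)$. By (5.4) and (3.7), the expectation in (5.3) is thus at most
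$$2\|f\|\,\mathbb P\Big(\sup_{r\le t}|X_r|\ge R\Big)+e^{\theta(R)t}|f|_{C^\alpha}\,\mathbb E\big[(\Delta_n+1/n)^\alpha\big].$$
Each path has compact range on $[0,t]$, and $\pi_nx\to x$ uniformly on compact sets. Hence $\Delta_n\to0$ boundedly, and the second term tends to $0$ as $n\to\infty$. The first term tends to $0$ as $R\to\infty$. $\square$

**Theorem 5.2.** *Assume (2.1) and (2.2), and suppose that (5.1) and (5.2) hold for some $\alpha\in(0,1)$. Then for every $y\in H$ the martingale problem for $\mathcal L$ started at $y$ has exactly one solution.*

**Remark.** Theorem 5.7 of [ABGP] has the same standing assumptions (2.1) and (2.2). It fixes $\beta\in(0,1)$, puts $|x|_\beta=\sup_k\lambda_k^{\beta/2}|x_k|$, and asserts existence and uniqueness for $|y|_\beta<\infty$ under five hypotheses:

- (a) $\lambda_j\ge cj^p$ for some $p>1$;
- (b) condition (5.1);
- (c) $\sum_j\lambda_j^{-\beta}<\infty$;
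- (d) $\sum_{i,j}|a_{ij}(x)-a_{ij}(x_0)|\to0$ as $x\to x_0$ within each set $\{|x|_\beta\le N\}$;
- (e) $\sum_i\lambda_i^{1/2}|b_i|_{C^\alpha}<\infty$.

Since $\lambda_i\ge\lambda_1>0$, hypothesis (e) implies (5.2). That theorem is therefore a special case of Theorem 5.2, and (a), (c) and (d) are not needed.

**Proof.** By (5.1) and (5.2) the coefficients are continuous, so Theorem 4.2 supplies a solution.

Let $\mathbb P_1$ and $\mathbb P_2$ be solutions started at $y$, and let $0=t_0<t_1<\cdots$. We show by induction on $k$ that $(X_{t_0},\dots,X_{t_k})$ has the same law under both. This is clear for $k=0$. Suppose it holds for $k$. Let $G$ be a bounded Borel function of $(X_{t_0},\dots,X_{t_k})$, and let $f\in C_b^\infty(\mathbb R^m)$. For all $R$ and $n$,
$$\mathbb E_1\big[G\,u^{R,n}_{t_{k+1}-t_k}(X_{t_k})\big]=\mathbb E_2\big[G\,u^{R,n}_{t_{k+1}-t_k}(X_{t_k})\big].$$
Proposition 5.1, applied to each solution, gives $\mathbb E_1[Gf(X_{t_{k+1}})]=\mathbb E_2[Gf(X_{t_{k+1}})]$. As $m$ varies, these functions $f$ determine finite Borel measures on $H$, so the claim holds for $k+1$. The finite dimensional distributions agree, and hence $\mathbb P_1=\mathbb P_2$. $\square$

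**Example 5.3.** Assume (2.1) and (2.2), with $b_i\equiv1$. Suppose that $a_{ij}$ is constant whenever $|i-j|$ exceeds some fixed number, and that
$$\sup_{i,j}|a_{ij}|_{C^\alpha}<\infty,\qquad\sum_j\lambda_j^{-\alpha/2}<\infty.$$
Then Theorem 5.2 applies. This includes Examples 5.8 and 5.9 of [ABGP], where $a_{ij}$ may depend only on coordinates with indices near $i$ and $j$. Here it may depend on all of them.

For instance, take $a(x)=\phi(x)I$, where $\phi:H\to[\gamma,\gamma^{-1}]$ is nonconstant and $|\phi|_{C^\alpha}<\infty$. The sum in (d) is infinite whenever $\phi(x)\ne\phi(x_0)$. So (d) would force $\phi$ to be constant on each convex set $\{|x|_\beta\le N\}$, and then on $H$ by density. Thus (d) fails in this example.

**Remark 5.4.** The summability condition (5.1) is still restrictive. For the stochastic heat equation with a nonconstant pointwise coefficient, $\lambda_j$ is of order $j^2$ and the Hölder seminorms of the diagonal entries $a_{jj}$ do not decay, so (5.1) fails. Theorem 5.2 therefore does not recover the results of [BP2] or [H].

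## References

[ABGP] S.R. Athreya, R.F. Bass, M. Gordina and E.A. Perkins, Infinite dimensional stochastic differential equations of Ornstein–Uhlenbeck type. *Stochastic Process. Appl.* **116** (2006) 381–406. Statement numbers refer to arXiv:math/0503165.

[ABP] S.R. Athreya, R.F. Bass and E.A. Perkins, Hölder norm estimates for elliptic operators on finite and infinite-dimensional spaces. *Trans. Amer. Math. Soc.* **357** (2005) 5001–5029.

[BGL] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators.* Springer, Cham, 2014.

[BP1] R.F. Bass and E.A. Perkins, A new technique for proving uniqueness for martingale problems. arXiv:0710.0860.

[BP2] R.F. Bass and E.A. Perkins, On uniqueness in law for parabolic SPDEs and infinite-dimensional SDEs. *Electron. J. Probab.* **17** (2012); arXiv:1102.5257.

[CD] P. Cannarsa and G. Da Prato, Infinite-dimensional elliptic equations with Hölder-continuous coefficients. *Adv. Differential Equations* **1** (1996) 425–452.

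[CHM] P.-É. Chaudru de Raynal, I. Honoré and S. Menozzi, Sharp Schauder estimates for some degenerate Kolmogorov equations. arXiv:1810.12227.

[CMP] P.-É. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. arXiv:1902.02616.

[H] Y. Han, Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full Hölder regime. arXiv:2611.07310.

[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. North-Holland, Amsterdam, 1989.

[K] N.V. Krylov, *Controlled Diffusion Processes.* Springer, New York, 1980.

[LYL] S. Lu, X. Yang and Y. Li, A sharp Hölder threshold for uniqueness in stochastic evolution equations with singular drift. arXiv:2612.49936.

[STV] A. Solin, E. Tamir and P. Verma, Scalable inference in SDEs by direct matching of the Fokker–Planck–Kolmogorov equation. *Advances in Neural Information Processing Systems* **34** (2021).

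[Z] L. Zambotti, An analytic approach to existence and uniqueness for martingale problems in infinite dimensions. *Probab. Theory Related Fields* **118** (2000) 147–168.
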